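# Compactness, continuous tensor products, and the Lindblad equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a product system of Hilbert spaces is a system of Fock spaces if and only if its fibers carry injective positive compact operators $k_t$ with $k_{s+t}\le 1\otimes k_t$. No product vectors are assumed to exist.

As an application we determine which quantum Markov semigroups $\varphi$ on $\mathcal B(H)$ are given by a Lindblad equation with unbounded coefficients. They are exactly those for which some self-adjoint $N\ge1$ with compact resolvent satisfies $\varphi_t(N)\le e^{ct}N$. The same condition characterizes the completely spatial $E_0$-semigroups. Every completely positive semigroup that preserves the compact operators, and in particular every doubly stochastic one, has Lindblad form.

**Contents**

Introduction

Part I. Energy Operators
1. Definitions and examples
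2. Stopping times
3. Existence of decomposable vectors
4. Finiteness of the number of jumps

Part II. Continuous Tensor Products

5. Construction of energy operators
6. Coherent families of compact operators

Part III. Applications

7. Representations of Fock systems
8. Standard CP semigroups

## Introduction

Let $\varphi=\{\varphi_t:t\ge0\}$ be a *CP semigroup*. By this we mean a semigroup of normal completely positive contractions of $\mathcal B(H)$, with $H$ separable, which starts at the identity and is continuous in $t$ for the weak operator topology. If the maps are unital $*$-endomorphisms, $\varphi$ is an *$E_0$-semigroup*.

Every CP semigroup determines a *product system*, that is, a measurable family of Hilbert spaces with associative identifications $E(s+t)=E(s)\otimes E(t)$. The basic examples are the Fock spaces over $L^2((0,t);\mathcal C)$. Systems isomorphic to these are said to be of *type I*. The $E_0$-semigroups with type I product systems are the completely spatial ones. They are the cocycle perturbations of CCR flows, together with the semigroups of automorphisms.

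A nonzero vector of $E(t)$ is *decomposable* if it is an elementary tensor in $E(s)\otimes E(t-s)$ for every $0<s<t$. Arveson [4] proved that a product system spanned by its decomposable vectors is of type I. To use that theorem one must first find such vectors, and there are many systems that have few or none [14, 18, 23, 29]. We are concerned here with the problem of recognizing type I when no decomposable vector is in sight.

The same problem occurs in the theory of open quantum systems. A norm continuous CP semigroup satisfies the equation of Gorini, Kossakowski, Sudarshan and Lindblad [15, 19]:
$$
\frac{d}{dt}A=K^*A+AK+\sum_jL_j^*AL_j. \tag{I.1}
$$
Davies [10] constructed a minimal solution of (I.1) for unbounded $K$ and $L_j$. The semigroups obtained in that way are called *standard* (Definition 7.1). Not every CP semigroup is standard [16, 26], and one would like to decide from the semigroup itself whether it has an equation of motion (I.1).

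Call a self-adjoint operator $N\ge1$ an *energy operator* for $\varphi$ if, for some $c\ge0$,
$$
\varphi_t(N)\le e^{ct}N,\qquad t\ge0,
$$
in the sense of quadratic forms. Call it *discrete* if $N^{-1}$ is compact.

**Theorem A.** *For a unital CP semigroup $\varphi$ the following are equivalent.*

1. *$\varphi$ has a discrete energy operator.*
2. *$\varphi$ is standard.*
3. *The minimal dilation of $\varphi$ to an $E_0$-semigroup is completely spatial.*

*In particular, an $E_0$-semigroup is completely spatial iff it has a discrete energy operator.*

Thus the Lindblad form, with all its domain requirements, follows from a single bound on the growth of energy. There is a version for nonunital semigroups (Theorem 8.1), which has the following consequence.

**Theorem B.** *A CP semigroup that maps compact operators to compact operators is standard, and its product system is of type I. This applies to every CP semigroup that preserves the trace.*

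Both results come from a theorem about product systems.

**Theorem C.** *Let $k_t$ be positive compact operators on the fibers of a product system, satisfying*
$$
k_{s+t}\le 1\otimes k_t,\qquad s,t>0. \tag{I.2}
$$
*Then the range of each $k_t$ lies in the closed span of the decomposable vectors. The system is of type I iff it has such a family with every $k_t$ injective, and it has a unit iff it has a nonzero such family.*

For rank one projections, (I.2) says precisely that the corresponding vectors are decomposable. So Theorem C permits one to replace "rank one" with "compact" in Arveson's theorem.

In Part I we prove that an $E_0$-semigroup with a discrete energy operator is completely spatial. The main step produces a decomposable vector by repeatedly selecting the leading term of a Schmidt decomposition. Part II passes between energy operators and families (I.2). Part III treats CP semigroups.

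We now describe the relation to earlier work. Minimal dilations were known to be completely spatial for matrix algebras (Powers [24]), for bounded generators (Arveson [5]), and for quantized convolution semigroups (Markiewicz [21]). Tsirelson [28] proved that Brownian motions in the unitary group generate classical noises. His result concerns the semigroups $A\mapsto\mathbb E\,X_t^*AX_t$, and it is the closest predecessor of Theorem B. The counting of jumps by stopping times and compactness in section 4 is adapted from his proof. In his setting, however, the constant function supplies a unit from the start.

Davies [11] obtained a representation of the generator for a restricted class of semigroups on the compact operators. Inequalities like $\varphi_t(N)\le e^{ct}N$ are the familiar test for conservativity when $K$ and $L_j$ are *given* [9], and they are studied under the name of energy-limited dynamics in [20]. The commutative models for Theorems A and B are the Lyapunov criterion for nonexplosion of Markov chains, with its converse [27], and the theorem of Reuter and Riley on Feller chains [25].

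The construction in section 3 is a discrete form of Diósi's orthogonal jump process [12]. The link between finitely many jumps and type I is due to Tsirelson and Liebscher [18, 30]. The equivalence of conditions 2 and 3 of Theorem A is close to known results of quantum stochastic calculus [13]. We prove what we need of these last two facts.

# Part I. Energy Operators

## 1. Definitions and examples

Hilbert spaces are separable, and inner products are linear in the first variable. We write $[x]$ for the projection onto $\mathbb Cx$, and $1_s$ for the identity operator of $E(s)$. Product systems with one-dimensional fibers are allowed, and count as type I. Let $D(t)$ be the set of decomposable vectors of $E(t)$, and put
$$
F(t)=\overline{\operatorname{span}}\,D(t).
$$
We use four results of Arveson.

**(1.1)** One has $D(s+t)=D(s)D(t)$. If $x\in D(T)$ and $x_t\in E(t)$ is a right factor of $x$, then $x_t$ is a right factor of $x_{t'}$ whenever $t<t'\le T$ [4, Lemma 6.2].

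**(1.2)** If $F(t)=E(t)$ for all $t$, then $E$ is isomorphic to the Fock system $E_{\mathcal C}$ of some separable Hilbert space $\mathcal C$, possibly $\mathcal C=0$ [4, Theorem 11.1]. Conversely, Fock systems are spanned by decomposable vectors.

**(1.3)** Each of the unions $\bigcup_{0<r<s}\mathcal B(E(r))\otimes1_{s-r}$ and $\bigcup_{0<r<s}1_{s-r}\otimes\mathcal B(E(r))$ is weakly dense in $\mathcal B(E(s))$ [2, Proposition 5.5]; see also [4, §5].

**(1.4)** Every product system is isomorphic to the system of intertwining spaces $E(t)=\{x:\alpha_t(A)x=xA\ \text{for all }A\}$ of some $E_0$-semigroup $\alpha$ [3].

A *subsystem* of $E$ is a family of nonzero closed subspaces $S(t)\subseteq E(t)$ with $S(s+t)=S(s)\otimes S(t)$. By (1.1), $F$ is a subsystem unless it is zero.

**Lemma 1.5.** *A family of positive operators $k_t\in\mathcal B(E(t))$ satisfying (I.2) is measurable. Every subsystem is a product system.*

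*Proof.* Fix $T$. The operators $1_{T-t}\otimes k_t$ on $E(T)$ decrease as $t$ increases, so they form a weakly Borel function of $t\in(0,T)$. Let $x,y,v$ be Borel sections with $\|v_t\|=1$. Then
$$
\langle k_tx_t,y_t\rangle=\langle(1\otimes k_t)v_{T-t}x_t,\ v_{T-t}y_t\rangle
$$
is Borel in $t$.

This applies to the projections onto a subsystem $S$. Moreover, multiplicativity forces $\dim S(t)$ to be identically $1$ or identically $\infty$. So $S$ is a measurable field of constant dimension, and it inherits the remaining axioms from $E$. ∎

**Lemma 1.6.** *Let $z_m$ be a bounded sequence in $E(T)$, where $z_m$ is a product of $2^m$ vectors of $E(2^{-m}T)$. Then every nonzero weak cluster point $z$ belongs to $D(T)$.*

*Proof.* Let $r\in(0,T)$ be a dyadic multiple of $T$. For large $m$ we have $z_m=a_m\otimes b_m$ with $a_m\in E(r)$ and $\|a_m\|=\|b_m\|$. Passing to a subsequence along which $a_m$ and $b_m$ converge weakly, we find $z=a\otimes b$.

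Now let $s\in(0,T)$ be arbitrary, and let $\omega$ be the vector state of $z/\|z\|$. For $r<s<r'$ we have $\omega(AB)=\omega(A)\omega(B)$ whenever $A\in\mathcal B(E(r))\otimes1$ and $B\in1\otimes\mathcal B(E(T-r'))$, because there is a dyadic cut between $r$ and $r'$. By (1.3), $\omega$ is a product state on $\mathcal B(E(s))\otimes\mathcal B(E(T-s))$. Hence $z$ is an elementary tensor for the cut at $s$. ∎

**Definition 1.7.** *A representation of $E$ on $H$ is a measurable family of contractions $V_t:H\to E(t)\otimes H$ such that*
$$
V_{s+t}=(1_s\otimes V_t)V_s .
$$

The maps $\varphi_t(A)=V_t^*(1\otimes A)V_t$ then form a semigroup. For an $E_0$-semigroup $\alpha$, the map $x\otimes\psi\mapsto x\psi$ is a unitary operator from $E(t)\otimes H$ onto $H$. The inverses of these unitaries form a representation, for which $\varphi=\alpha$.

For a positive self-adjoint operator $N$ we put $N[\psi]=\|N^{1/2}\psi\|^2$, with the value $+\infty$ outside the form domain.

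**Definition 1.8.** *An energy operator for $\varphi$ is a self-adjoint operator $N\ge1$ such that, for some $c\ge0$ and all $t>0$, $\psi\in H$,*
$$
(1\otimes N)[V_t\psi]\le e^{ct}N[\psi].
$$
*It is discrete if $N^{-1}$ is compact.*

*Remarks.* The left side equals $\sup_n\langle\varphi_t(\min(N,n))\psi,\psi\rangle$, so the definition depends only on $\varphi$. The inequality says that $V_tN^{-1/2}=(1\otimes N^{-1/2})B$ for an operator $B$ with $\|B\|^2\le e^{ct}$. Therefore
$$
V_tN^{-1}V_t^*\le e^{ct}\,1\otimes N^{-1}. \tag{1.9}
$$

**Example 1.10.** Let $\alpha$ be the CCR flow over $L^2(0,\infty)$. Let $h$ be the operator of the form
$$
\int_0^\infty\big(|f'|^2+(1+x)|f|^2\big)\,dx,
$$
with no boundary condition, and let $N=1+d\Gamma(h)$. Then $N^{-1}$ is compact. One obtains $\alpha_t(N)$ by integrating over $(t,\infty)$ only and replacing $x$ with $x-t$. So $\alpha_t(N)\le N$.

## 2. Stopping times

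The rest of Part I is devoted to the following result.

**Theorem 2.1.** *If an $E_0$-semigroup has a discrete energy operator, then its product system is of type I.*

Let $\alpha$ be the semigroup, $N$ the energy operator, and $c$ its constant. We identify $H$ with $E(t)\otimes H$, so that $\alpha_t(A)=1_t\otimes A$. The algebras
$$
M_t=\alpha_t(\mathcal B(H))'=\mathcal B(E(t))\otimes1
$$
increase with $t$. The operator $N_t=1_t\otimes N$ commutes with $M_t$. Tensoring the energy inequality with $1_s$ gives $N_{s+t}[\xi]\le e^{ct}N_s[\xi]$ for all $\xi\in H$.

**Definition 2.2.** *A stopping time bounded by $T$ is a finite family of mutually orthogonal projections $e_a\in M_a$, indexed by points $a\in[0,T]$. Their sum need not be $1$.*

**Lemma 2.3.** *For such a family, $\sum_aN_a[e_a\psi]\le e^{cT}N[\psi]$.*

*Proof.* Let the indices be $a_1<\dots<a_n$. Put $a_0=0$, $g_0=1$ and $g_j=1-e_{a_1}-\dots-e_{a_j}$. Then $g_{j-1}=e_{a_j}+g_j$, and both summands belong to $M_{a_j}$. Hence
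$$
e^{-ca_j}\big(N_{a_j}[e_{a_j}\psi]+N_{a_j}[g_j\psi]\big)
=e^{-ca_j}N_{a_j}[g_{j-1}\psi]
\le e^{-ca_{j-1}}N_{a_{j-1}}[g_{j-1}\psi].
$$
Summing over $j$ gives the assertion. ∎

Compactness enters Part I only through the next lemma.

**Lemma 2.4.** *Let $\{A_s:s\ge0\}$ be a bounded family of self-adjoint operators with $A_0=0$, tending weakly to $0$ as $s\to0$. Given $\varepsilon>0$, there is an $r>0$ such that*
$$
\Big|\sum_a\langle\alpha_a(A_{s(a)})e_a\psi,e_a\psi\rangle\Big|\le\varepsilon N[\psi]
$$
*for every $\psi$, every stopping time bounded by $1$, and every choice of numbers $s(a)\in[0,r]$.*

*Proof.* Since $N^{-1/2}$ is compact, $\|N^{-1/2}A_sN^{-1/2}\|\to0$. So $\pm A_s\le\varepsilon e^{-c}N$ for small $s$. It follows that $\pm\alpha_a(A_s)\le\varepsilon e^{-c}N_a$, and Lemma 2.3 applies. ∎

## 3. Existence of decomposable vectors

**Proposition 3.1.** *Under the hypothesis of Theorem 2.1, $E$ has a decomposable vector, and hence a unit.*

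*Remark.* We split off one short interval at a time and keep the leading Schmidt component. The danger is that the discarded components, though individually small, exhaust the norm. However, each of them leaves the remaining factor in a state *orthogonal* to the one we keep. Lemma 2.4 shows that so large a displacement is unlikely during a short time.

*Proof.* Fix a unit vector $\psi$ with $N[\psi]<\infty$. Put $f=1-[\psi]$ and $\eta=1/5$. Apply Lemma 2.4 to $A_s=\alpha_s(f)-f$, with $\varepsilon N[\psi]=\eta/2$, and let $T=\min(r,1)$.

Let $\{e_a\}$ be a stopping time bounded by $T$. We have $\alpha_T(f)-\alpha_a(f)=\alpha_a(A_{T-a})$, and the $e_a$ commute with the positive operator $\alpha_T(f)$. Therefore
$$
\sum_a\langle\alpha_a(f)e_a\psi,e_a\psi\rangle
\le\langle\alpha_T(f)\psi,\psi\rangle+\frac\eta2\le\eta. \tag{3.2}
$$
The last step is Lemma 2.4 for the stopping time $e_0=1$, together with $f\psi=0$.

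Fix $n$, and put $\delta=T/n$ and $\psi_0=\psi$. Given $\psi_{j-1}\in H=E(\delta)\otimes H$, separate a leading term from its Schmidt decomposition:
$$
\psi_{j-1}=y_j\psi_j+r_j,\qquad y_j\in E(\delta),\quad\|y_j\|=1,\quad r_j\in y_j^\perp\otimes\psi_j^\perp .
$$
Define positive functionals on $\mathcal B(H)$ by
$$
\sigma_j(A)=\langle\alpha_\delta(A)r_j,r_j\rangle,\qquad
\rho_j(A)=\langle\alpha_\delta(A)\psi_{j-1},\psi_{j-1}\rangle=\sigma_j(A)+\langle A\psi_j,\psi_j\rangle .
$$
Then $\|\psi_j\|^2$ is the largest eigenvalue of the density operator of $\rho_j$, and $\sigma_j$ is supported on $\psi_j^\perp$.

Let $z_j=y_1\cdots y_j$, with $z_0=1$. The projections $q_j=z_jz_j^*\in M_{j\delta}$ decrease, and
$$
z_j^*\psi=\psi_j,\qquad(q_{j-1}-q_j)\psi=z_{j-1}r_j .
$$
For fixed $j$, define a stopping time by $e_{i\delta}=q_{i-1}-q_i$ for $1\le i<j$, and $e_{j\delta}=q_{j-1}$. For this stopping time (3.2) reads
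$$
\sum_{i=1}^j\sigma_i(f)+\langle f\psi_j,\psi_j\rangle\le\eta. \tag{3.3}
$$

We claim that for $j=1,\dots,n$,
$$
\|r_j\|^2\le2\sigma_j(f). \tag{3.4}
$$
Suppose this holds for all smaller indices. By (3.3),
$$
\|\psi_{j-1}\|^2=1-\sum_{i<j}\|r_i\|^2\ge1-2\eta .
$$
Also $\rho_j(f)\le\eta$ by (3.3). The largest eigenvalue therefore satisfies
$$
\|\psi_j\|^2\ge\rho_j([\psi])=\|\psi_{j-1}\|^2-\rho_j(f)\ge1-3\eta=2\eta .
$$
Since $\langle f\psi_j,\psi_j\rangle\le\eta$, we get $|\langle\psi,\psi_j\rangle|^2\ge\frac12\|\psi_j\|^2$. Thus the component of $\psi$ in $\psi_j^\perp$ has squared norm at most $1/2$. As $\sigma_j$ is supported on $\psi_j^\perp$, it follows that $\sigma_j([\psi])\le\frac12\|r_j\|^2$. Since $\sigma_j(1)=\|r_j\|^2$, this proves (3.4).

From (3.3) and (3.4) we obtain $\|\psi_n\|^2\ge1-2\eta$, and so
$$
|\langle z_n\psi,\psi\rangle|^2=|\langle\psi,\psi_n\rangle|^2\ge1-3\eta=\tfrac25 .
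$$
The functional $z\mapsto\langle z\psi,\psi\rangle$ on $E(T)$ is bounded and independent of $n$. Hence the unit vectors $z_n$ obtained for $n=2,4,8,\dots$ have a nonzero weak cluster point. By Lemma 1.6 it is decomposable.

So $F$ is a subsystem, and by (1.1) it is spanned by its own decomposable vectors. By (1.2) it has a unit. ∎

## 4. Finiteness of the number of jumps

Fix a unit $u$ with $\|u_t\|=1$. It is a strongly continuous semigroup of isometries of $H$. Hence $P_t=u_tu_t^*=[u_t]\otimes1$ tends strongly to $1$ as $t\to0$. For an interval $I=(a,b]$ put $P_I=\alpha_a(P_{b-a})$. These projections commute, and $P_{I\cup J}=P_IP_J$ for adjacent intervals. We think of $1-P_I$ as the event that $I$ is *occupied*.

Divide $(0,t]$ into $2^m$ equal cells, and let
$$
\nu_m(t)=\sum_I(1-P_I)
$$
be the number of occupied cells, regarded as an operator on $E(t)$. These operators commute and increase with $m$. In their joint spectral representation put $\nu(t)=\sup_m\nu_m(t)$, which takes values in $\{0,1,\dots,\infty\}$.

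**Lemma 4.1.** *The spectral projection of the event $\{\nu(1)=\infty\}$ is zero.*

*Proof.* Let $\psi$ be a unit vector with $N[\psi]<\infty$, and compute probabilities in the state $\psi$. Given $\varepsilon>0$, choose $r=2^{-l}$ as in Lemma 2.4 for $A_s=1-P_s$.

Fix $m\ge l$. Put $\tau_0=0$, and let $\tau_i$ be the right endpoint of the $i$th occupied cell of $(0,1]$, or $\infty$ if there is none. For fixed $i$, the projections $e_a$ of the events $\{\tau_i=a\}$, $a\le1$, form a stopping time. Therefore
$$
\operatorname{Prob}(\tau_{i+1}<\infty,\ \tau_{i+1}-\tau_i\le r)
\le\sum_a\langle\alpha_a(1-P_r)e_a\psi,e_a\psi\rangle\le\varepsilon N[\psi].
$$
If $\nu_m(1)\ge k$, then $\tau_k\le1$, so at most $1/r$ of the first $k$ gaps exceed $r$. Taking the expectation of the number of remaining gaps gives
$$
(k-1/r)\operatorname{Prob}(\nu_m(1)\ge k)\le k\,\varepsilon N[\psi].
$$
Let $m\to\infty$ and then $k\to\infty$. This gives $\operatorname{Prob}(\nu(1)=\infty)\le\varepsilon N[\psi]$. Finally, $\varepsilon$ is arbitrary and the vectors of finite energy are dense. ∎

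**Lemma 4.2.** *The spectral subspace $G(t)\subseteq E(t)$ of $\{\nu(t)\le1\}$ is contained in $F(t)$.*

*Proof.* The subspace for $\{\nu(t)=0\}$ is $\mathbb Cu_t$. Let $a$ belong to the subspace for $\{\nu(t)=1\}$. Then $\nu_m(t)a=a$ for every $m$. With $\delta=2^{-m}t$ we can therefore write
$$
a=\sum_{j=1}^{2^m}u_\delta^{\otimes(j-1)}\otimes a_j\otimes u_\delta^{\otimes(2^m-j)},
\qquad a_j\perp u_\delta,\quad\sum_j\|a_j\|^2=\|a\|^2 .
$$
For $\lambda>0$ put $z_m=\bigotimes_j(u_\delta+\lambda a_j)$. The terms in the expansion of this product are orthogonal, so
$$
\|z_m-u_t-\lambda a\|^2\le e^{\lambda^2\|a\|^2}-1-\lambda^2\|a\|^2 .
$$
A weak cluster point $z$ satisfies the same estimate, and $z\in F(t)$ by Lemma 1.6. Thus $a$ is within $O(\lambda)$ of $(z-u_t)/\lambda\in F(t)$. ∎

*Proof of Theorem 2.1.* For each $m$, $\nu(1)$ is the sum of the corresponding counts for the $2^m$ cells of $(0,1]$, and each occupied cell contributes at least $1$. Where $\nu(1)$ is finite we have $\nu_m(1)=\nu(1)$ for all large $m$, and then every cell contributes at most $1$.

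By Lemma 4.1, the projections onto $G(2^{-m})^{\otimes2^m}$ therefore converge strongly to the identity of $E(1)$. These subspaces lie in $F(1)$, by Lemma 4.2 and (1.1). Hence $F(1)=E(1)$. By multiplicativity $F=E$, and (1.2) completes the proof. ∎

# Part II. Continuous Tensor Products

## 5. Construction of energy operators

**Definition 5.1.** *A coherent family on $E$ is a family of compact operators $k_t$ on $E(t)$, $t>0$, such that $0\le k_t\le1$ and $k_{s+t}\le1_s\otimes k_t$. It is faithful if every $k_t$ is injective.*

*Remarks.* The bound $k_t\le1$ costs nothing. One can replace $k_t$ with $k_t(1+k_t)^{-1}$, which preserves (I.2) and the closure of the range. A family defined only for $t\le T$ can be extended by zero.

**Proposition 5.2.** *Suppose that $E$ has a faithful coherent family. Let $V$ be a representation of $E$, with semigroup $\varphi$. Then $\varphi$ has an energy operator $N$, with $c=1$, such that $N^{-1/2}\varphi_t(1)N^{-1/2}$ is compact for every $t>0$. If $\varphi$ is unital, $N$ is discrete.*

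*Proof.* Let $p_n$ be finite rank projections on $H$ increasing to $1$. Define
$$
b_t^n=(1+nk_t)^{-1},\qquad
Z_t^n=b_t^n\otimes1+1\otimes(1-p_n),\qquad
A_n=\int_0^\infty e^{-t}\,V_t^*Z_t^nV_t\,dt .
$$
The integrand is measurable by Lemma 1.5. We need three properties of $A_n$.

First, inversion reverses order, so $1_s\otimes Z_t^n\le Z_{s+t}^n$. Consequently
$$
\varphi_s(A_n)=\int_0^\infty e^{-t}\,V_{s+t}^*(1_s\otimes Z_t^n)V_{s+t}\,dt\le e^sA_n. \tag{5.3}
$$

Second, $b_t^n\to0$ strongly as $n\to\infty$, because $k_t$ is injective. By dominated convergence, $\langle A_n\psi,\psi\rangle\to0$ for every $\psi$.

Third, $Z_t^n\ge1-(1-b_t^n)\otimes p_n$, and $(1-b_t^n)\otimes p_n$ is compact. Put $R=\int_0^\infty e^{-t}\varphi_t(1)\,dt$. Dominated convergence shows that for every weakly null sequence $\psi_j$,
$$
\liminf_{j\to\infty}\,\langle(A_n-R)\psi_j,\psi_j\rangle\ge0. \tag{5.4}
$$

Using the second property, choose $n_1<n_2<\cdots$ so that $\sum_l\langle A_{n_l}\xi,\xi\rangle$ is finite for each vector $\xi$ of a fixed orthonormal basis. Then
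$$
N[\psi]=\|\psi\|^2+\sum_l\langle A_{n_l}\psi,\psi\rangle
$$
is a densely defined closed form. By (5.3), the associated operator $N$ is an energy operator with $c=1$.

Let $\chi_j$ be a weakly null sequence of unit vectors, and put $\psi_j=N^{-1/2}\chi_j$. Then $N[\psi_j]=1$, so (5.4) gives $m\limsup_j\langle R\psi_j,\psi_j\rangle\le1$ for every $m$. Hence $N^{-1/2}RN^{-1/2}$ is compact. Finally, $\varphi_t(1)$ decreases with $t$, so $(1-e^{-t})\varphi_t(1)\le R$. ∎

## 6. Coherent families of compact operators

The following statement contains Theorem C.

**Theorem 6.1.** *For every coherent family $k$ on a product system $E$, the range of $k_t$ is contained in $F(t)$. Moreover, there is a coherent family for which this range is dense in $F(t)$ for every $t$.*

*Proof.* Let $S(t)$ be the closed span of the ranges of the operators $k_t$, as $k$ runs over all coherent families. If $x\in D(T)$, then by (1.1) the projections onto its right factors form a coherent family. Thus $F(t)\subseteq S(t)$.

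We claim that
$$
S(s+t)=S(s)\otimes S(t). \tag{6.2}
$$
The inclusion $S(s+t)\subseteq E(s)\otimes S(t)$ is immediate from (I.2).

Next let $k$ be coherent, let $y\in E(t)$ be a unit vector, and put $R_yx=x\otimes y$. The operators $k'_r=R_y^*k_{r+t}R_y$ form a coherent family. If $x\in E(s)$ is orthogonal to $S(s)$, then $k'_sx=0$, and so $k_{s+t}(x\otimes y)=0$. Since $y$ and $k$ are arbitrary, $S(s+t)\subseteq S(s)\otimes E(t)$. This proves one inclusion in (6.2).

For the other, let $k$ and $k'$ be coherent, and set
$$
k''_r=\begin{cases}k'_r,&r\le t,\\ k_{r-t}\otimes k'_t,&r>t.\end{cases}
$$
This family is coherent. The inequality $k''_{r'}\le1\otimes k''_r$ for $r<r'$ is inherited from $k'$ when $r'\le t$, and from $k$ when $r>t$. When $r\le t<r'$ we have $k''_{r'}\le1\otimes k'_t\le1\otimes k'_r$. Since $k''_{s+t}=k_s\otimes k'_t$, (6.2) follows.

If $S=0$ there is nothing to prove. Otherwise $S$ is a subsystem. By separability, there are countably many coherent families $k^{(j)}$ whose ranges span $S(n)$ for each integer $n\ge1$. The family $k=\sum_{j\ge1}2^{-j}k^{(j)}$ is coherent, and for $t<n$,
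$$
S(n-t)\otimes S(t)=\overline{\operatorname{ran}}\,k_n\subseteq E(n-t)\otimes\overline{\operatorname{ran}}\,k_t .
$$
So $\overline{\operatorname{ran}}\,k_t=S(t)$ for all $t$. Thus $k$ restricts to a faithful coherent family on the product system $S$.

By (1.4), $S$ is the product system of an $E_0$-semigroup. That semigroup has a discrete energy operator by Proposition 5.2. By Theorem 2.1, $S$ is of type I. Hence $S(t)\subseteq F(t)$. ∎

We give two reformulations. The first says that a local energy with discrete spectrum forces a Fock structure.

**Corollary 6.3.** *$E$ is of type I iff there are positive self-adjoint operators $Y_t$ on $E(t)$, with compact resolvents, such that $Y_{s+t}\ge1_s\otimes Y_t$ as forms.*

*Proof.* Given $Y$, take $k_t=(1+Y_t)^{-1}$. Given a faithful coherent family, take $Y_t=k_t^{-1}$. ∎

The model is the Hamiltonian $d\Gamma(1-\Delta)$ of a free Bose gas on $(0,t)$ with Neumann boundary conditions.

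The second reformulation concerns mixed states. A pure state that is unentangled across every cut is given by a decomposable vector.

**Corollary 6.4.** *Let $\rho$ be a density operator on $E(T)$. Suppose that, for every decomposition $E(T-t)\otimes E(t)$, $\rho$ is separable or, more generally, has positive partial transpose. Then $\rho$ is supported on $F(T)$. In particular, a product system without units has no such state.*

*Proof.* Let $\rho_t$ be the reduced density operator on the right factor $E(t)$. Then $\rho_{s+t}$ has positive partial transpose on $E(s)\otimes E(t)$. The reduction criterion [17] states that this implies $\rho_{s+t}\le1\otimes\rho_t$. (It passes to infinite dimensions by compression with finite rank projections.) So the operators $\rho_t$ form a coherent family. ∎

# Part III. Applications

## 7. Representations of Fock systems

**Definition 7.1.** *A Lindblad pair consists of the generator $K$ of a strongly continuous contraction semigroup $C_t$ on $H$, and a linear map $L:\operatorname{dom}K\to\mathcal C\otimes H$, such that*
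$$
\|L\psi\|^2+2\operatorname{Re}\langle K\psi,\psi\rangle\le0,\qquad\psi\in\operatorname{dom}K .
$$
*Its minimal semigroup is $\varphi_t=\sum_{n\ge0}\varphi_t^{(n)}$, where $\varphi_t^{(0)}(A)=C_t^*AC_t$ and, for $\psi\in\operatorname{dom}K$,*
$$
\langle\varphi_t^{(n+1)}(A)\psi,\psi\rangle=\int_0^t\langle(1\otimes\varphi^{(n)}_{t-s}(A))LC_s\psi,\ LC_s\psi\rangle\,ds .
$$
*A CP semigroup is standard if it arises in this way.*

This is the minimal solution of (I.1), read as an equation between forms on $\operatorname{dom}K$. The $L_j$ are the components of $L$ in an orthonormal basis of $\mathcal C$ [10, 13, 26].

We realize the Fock system as
$$
E_{\mathcal C}(t)=\bigoplus_{n\ge0}L^2\big(\{0<s_1<\dots<s_n<t\};\ \mathcal C^{\otimes n}\big),
$$
with multiplication given by concatenation of configurations. For a representation $V$, let $V^{(n)}_t$ denote its $n$-particle component. We write $C_t$ also for $1_{\mathcal C}\otimes C_t$.

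**Proposition 7.2.** *The standard semigroups are exactly the semigroups of those representations $V$ of Fock systems for which $V_t^{(0)}\to1$ strongly as $t\to0$.*

*Proof.* Let $(K,L)$ be a Lindblad pair. Integrating its defining inequality shows that $\Psi\psi(s)=LC_s\psi$ extends to a contraction $\Psi:H\to L^2((0,\infty);\mathcal C\otimes H)$, with
$$
\int_0^t\|\Psi\psi(s)\|^2\,ds\le\|\psi\|^2-\|C_t\psi\|^2,
\qquad\Psi\psi(t+\cdot)=\Psi C_t\psi. \tag{7.3}
$$
Put $V_t^{(0)}=C_t$ and
$$
(V_t^{(n+1)}\psi)(s,\cdot)=(1_{\mathcal C}\otimes V_{t-s}^{(n)})\Psi\psi(s), \tag{7.4}
$$
where $s$ is the position of the first particle and the other positions are measured from $s$. Induction on $m$ using (7.3) gives $\sum_{n\le m}\|V_t^{(n)}\psi\|^2\le\|\psi\|^2$. So $V_t=\bigoplus_nV_t^{(n)}$ is a measurable family of contractions.

The identity $V_{s+t}=(1\otimes V_t)V_s$ follows by induction on the number of particles. If the first particle precedes $s$, use (7.4) and the induction hypothesis. If it follows $s$, use the second formula in (7.3). Comparison with Definition 7.1 shows that the semigroup of $V$ is the minimal semigroup.

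Conversely, let $V$ be a representation of $E_{\mathcal C}$ for which the semigroup $C_t=V_t^{(0)}$ is strongly continuous. Let $K$ be its generator, and put $\Lambda_t=V_t^{(1)}$. Then $\|\Lambda_t\psi\|^2\le\|\psi\|^2-\|C_t\psi\|^2$, and
$$
\Lambda_{s+t}\psi(r)=\begin{cases}C_t\,\Lambda_s\psi(r),&r<s,\\ \Lambda_tC_s\psi(r-s),&s<r<s+t.\end{cases} \tag{7.5}
$$
For $\delta=2^{-m}$ define
$$
\Psi_m\psi(r)=\Lambda_\delta C_{j\delta}\psi(r-j\delta),\qquad j\delta<r<(j+1)\delta .
$$
Then $\Psi_m$ satisfies (7.3) whenever $t$ is a multiple of $\delta$. For such $t$, (7.5) gives
$$
\Lambda_t\psi(r)=C_{t-r_m}\Psi_m\psi(r),\qquad0<r<t,
$$
where $r_m$ is the first multiple of $\delta$ after $r$.

Let $\Psi$ be a weak operator cluster point of the contractions $\Psi_m$. It satisfies (7.3) for dyadic $t$, and then for all $t$ by continuity. The adjoints of the operators of multiplication by $C_{t-r_m}$ converge strongly on $L^2((0,t);\mathcal C\otimes H)$. So for dyadic $t$,
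$$
\Lambda_t\psi(r)=C_{t-r}\Psi\psi(r). \tag{7.6}
$$
For general $t$, take a dyadic $t'>t$. By (7.5), $C_{t'-t}\Lambda_t\psi(r)=C_{t'-r}\Psi\psi(r)$ for $r<t$. Letting $t'\downarrow t$ gives (7.6) again.

If $\psi\in\operatorname{dom}K$, the second formula in (7.3) shows that $\Psi\psi$ has the $L^2$ derivative $\Psi K\psi$. Thus $\Psi\psi$ is continuous on $[0,\infty)$, and we may put $L\psi=\Psi\psi(0)$. Then $\Psi\psi(s)=LC_s\psi$. Dividing the inequality in (7.3) by $t$ and letting $t\to0$ shows that $(K,L)$ is a Lindblad pair.

Let $V'$ be the representation (7.4) of this pair. By (7.6), $V$ and $V'$ have the same components with zero and one particles. Divide $(0,t)$ into $2^m$ equal cells. By multiplicativity, $V_t$ and $V'_t$ agree on the configurations with at most one particle in each cell. These sets exhaust all configurations as $m\to\infty$, so $V=V'$. ∎

## 8. Standard CP semigroups

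We recall how a CP semigroup $\varphi$ on $\mathcal B(H)$ gives rise to a representation. By Bhat's dilation theorem [6, 7], there are a separable space $\tilde H\supseteq H$ and a weakly continuous semigroup $\alpha$ of normal $*$-endomorphisms of $\mathcal B(\tilde H)$ with
$$
p\,\alpha_t(A)\,p=\varphi_t(pAp),\qquad A\in\mathcal B(\tilde H),
$$
where $p$ is the projection onto $H$. Let $x_1,x_2,\dots$ be an orthonormal basis of the intertwining space $E_\alpha(t)$. Since $p\alpha_t(1-p)p=0$, we have $x_i^*H\subseteq H$. The formula
$$
V_t\psi=\sum_ix_i\otimes x_i^*\psi
$$
therefore defines a representation on $H$ whose semigroup is $\varphi$.

The *product system of $\varphi$* is the smallest subsystem $E$ of $E_\alpha$ such that $V_tH\subseteq E(t)\otimes H$ for every $t$. When $\varphi$ is unital and $\alpha$ is its minimal dilation, $\alpha$ is an $E_0$-semigroup and $E=E_\alpha$ [8, 21, 22].

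**Theorem 8.1.** *For a CP semigroup $\varphi$ the following are equivalent.*

1. *The product system of $\varphi$ is of type I.*
2. *$\varphi$ is standard.*
3. *$\varphi$ has an energy operator $N$ such that $N^{-1/2}\varphi_t(1)N^{-1/2}$ is compact for every $t>0$.*
4. *$\varphi$ has an energy operator $N$ such that $N^{-1/2}\varphi_t(A)N^{-1/2}$ is compact for every $t>0$ and every compact $A$.*

*Proof.* $(1)\Rightarrow(2)$. Identify $E$ with $E_{\mathcal C}$. The vacuum vectors correspond to a measurable semigroup of isometries $u_t$ on $\tilde H$. Such a semigroup is strongly continuous for $t>0$. It is also continuous at $0$, since $\|u_s\xi-\xi\|=\|u_{1+s}\xi-u_1\xi\|$. Hence $V_t^{(0)}=u_t^*|_H$ is strongly continuous, and Proposition 7.2 applies.

$(2)\Rightarrow(3)$. By Proposition 7.2, $\varphi$ is the semigroup of a representation of a Fock system. That system has a faithful coherent family by Theorem 6.1. Now apply Proposition 5.2.

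$(3)\Rightarrow(4)$. For positive $A$ we have $0\le\varphi_t(A)\le\|A\|\varphi_t(1)$.

$(4)\Rightarrow(1)$. Let $\xi_1,\xi_2,\dots$ be an orthonormal basis of $H$. Define contractions $W_{t,i}:H\to E(t)$ by $V_t\psi=\sum_iW_{t,i}\psi\otimes\xi_i$. Then
$$
W_{t,i}^*W_{t,i}=\varphi_t([\xi_i]),\qquad W_{s+t,i}=(1_s\otimes W_{t,i})V_s .
$$
By hypothesis, $W_{t,i}N^{-1/2}$ is compact. Hence
$$
k_t=e^{-ct}\sum_i2^{-i}\,W_{t,i}N^{-1}W_{t,i}^*
$$
is a positive compact contraction on $E(t)$. By (1.9),
$$
W_{s+t,i}N^{-1}W_{s+t,i}^*\le e^{cs}\,1_s\otimes W_{t,i}N^{-1}W_{t,i}^* ,
$$
so $k$ is a coherent family.

Since $N^{-1/2}$ has dense range, the closure of the range of $k_t$ contains the range of every $W_{t,i}$. Theorem 6.1 now gives $V_tH\subseteq F(t)\otimes H$. By the minimality of $E$ we have $F=E$, and $E$ is of type I by (1.2). ∎

*Proof of Theorem A.* For unital $\varphi$, condition 3 of Theorem 8.1 says that $N$ is discrete. An $E_0$-semigroup is completely spatial iff its product system is of type I [1], and it is its own minimal dilation. ∎

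*Proof of Theorem B.* Since $\varphi_t(1)\le1$, the identity is an energy operator. If $\varphi$ preserves the compact operators, condition 4 holds with $N=1$. If $\varphi$ preserves the trace, or merely does not increase it, then each $\varphi_t$ maps finite rank operators into the trace class. By norm continuity it preserves the compact operators. ∎

*Concluding remarks.* For unital $\varphi$, the Lindblad pair obtained above satisfies
$$
\sum_j\|L_j\psi\|^2=-2\operatorname{Re}\langle K\psi,\psi\rangle,\qquad\psi\in\operatorname{dom}K .
$$
This follows by putting $A=1$ in Definition 7.1, summing over $n$, and differentiating at $t=0$.

The nonstandard semigroups of [16, 26] are constructed by letting the system escape to infinity in finite time and then returning it. Theorem A shows that some failure of energy bounds is unavoidable. A nonstandard unital semigroup violates $\varphi_t(N)\le e^{ct}N$ for every $c$ and every $N\ge1$ with compact resolvent. The same is true of every $E_0$-semigroup of type II or III, in every cocycle perturbation.

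Our results locate the boundary of the type I theory, but they do not describe the generators that lie beyond it. They also depend on the compact operators of $\mathcal B(H)$. We do not know the analogue of Theorem B for trace-preserving semigroups on other semifinite factors, whose product systems consist of bimodules.

## References

1. W. Arveson, *Continuous analogues of Fock space*, Mem. Amer. Math. Soc. 80 (1989), no. 409.
2. W. Arveson, *Continuous analogues of Fock space II: the spectral $C^*$-algebra*, J. Funct. Anal. 90 (1990).
3. W. Arveson, *Continuous analogues of Fock space IV: essential states*, Acta Math. 164 (1990).
4. W. Arveson, *Path spaces, continuous tensor products, and $E_0$-semigroups*, arXiv preprint, November 1994.
5. W. Arveson, *On the index and dilations of completely positive semigroups*, Internat. J. Math. 10 (1999).
6. B. V. R. Bhat, *An index theory for quantum dynamical semigroups*, Trans. Amer. Math. Soc. 348 (1996).
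7. B. V. R. Bhat, *Cocycles of CCR flows*, Mem. Amer. Math. Soc. 149 (2001), no. 709.
8. B. V. R. Bhat and M. Skeide, *Tensor product systems of Hilbert modules and dilations of completely positive semigroups*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 3 (2000).
9. A. M. Chebotarev and F. Fagnola, *Sufficient conditions for conservativity of minimal quantum dynamical semigroups*, J. Funct. Anal. 153 (1998).
10. E. B. Davies, *Quantum dynamical semigroups and the neutron diffusion equation*, Rep. Math. Phys. 11 (1977).
11. E. B. Davies, *Generators of dynamical semigroups*, J. Funct. Anal. 34 (1979).
12. L. Diósi, *Stochastic pure state representation for open quantum systems*, Phys. Lett. A 114 (1986).
13. F. Fagnola, *Quantum Markov semigroups and quantum flows*, Proyecciones 18 (1999).
14. R. Floricel, *Factorizing random sets and type III Arveson systems*, arXiv:2603.07838.
15. V. Gorini, A. Kossakowski and E. C. G. Sudarshan, *Completely positive dynamical semigroups of $N$-level systems*, J. Math. Phys. 17 (1976).
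16. A. S. Holevo, *There exists a non-standard dynamical semigroup on $\mathfrak L(\mathcal H)$*, Russian Math. Surveys 51 (1996).
17. M. Horodecki and P. Horodecki, *Reduction criterion of separability and limits for a class of distillation protocols*, Phys. Rev. A 59 (1999).
18. V. Liebscher, *Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces*, Mem. Amer. Math. Soc. 199 (2009), no. 930.
19. G. Lindblad, *On the generators of quantum dynamical semigroups*, Comm. Math. Phys. 48 (1976).
20. L. van Luijk, *Energy-limited quantum dynamics*, arXiv preprint, 2024.
21. D. Markiewicz, *On the product system of a completely positive semigroup*, J. Funct. Anal. 200 (2003).
22. P. S. Muhly and B. Solel, *Quantum Markov processes (correspondences and dilations)*, Internat. J. Math. 13 (2002).
23. R. T. Powers, *A non-spatial continuous semigroup of $*$-endomorphisms of $\mathcal B(H)$*, Publ. Res. Inst. Math. Sci. 23 (1987).
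24. R. T. Powers, *Induction of semigroups of endomorphisms of $\mathcal B(H)$ from completely positive semigroups of $(n\times n)$ matrix algebras*, Internat. J. Math. 10 (1999).
25. G. E. H. Reuter and P. W. Riley, *The Feller property for Markov semigroups on a countable state space*, J. London Math. Soc. (2) 5 (1972).
26. I. Siemon, A. S. Holevo and R. F. Werner, *Unbounded generators of dynamical semigroups*, Open Syst. Inf. Dyn. 24 (2017).
27. F. M. Spieksma, *Countable state Markov processes: non-explosiveness and moment function*, Probab. Engrg. Inform. Sci. 29 (2015).
28. B. Tsirelson, *Unitary Brownian motions are linearizable*, arXiv:math/9806112.
29. B. Tsirelson, *Non-isomorphic product systems*, in Advances in Quantum Dynamics, Contemp. Math. 335 (2003).
30. B. Tsirelson, *Nonclassical stochastic flows and continuous products*, Probab. Surv. 1 (2004).
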